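\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\pagestyle{plain}

\title{A finite-dimensional proof that constant scalar curvature implies K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a polarized algebraic manifold with a K\"ahler
metric of constant scalar curvature is K-stable, with no restriction on its
automorphisms or on the test configurations. Beyond textbook material, the
proof uses only the two results behind Donaldson's proof of K-semistability:
the expansion of the Bergman function and the formula for the Chow weight.
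\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a connected complex projective manifold of dimension
$n\geq 1$, and $L$ is an ample line bundle over $M$. A {\it test
configuration} $(\cM,\cL)$ for $(M,L)$ (cf.\ Donaldson \cite{D1}) consists of
a flat projective morphism
$$
\pi:\cM\to\mathbb A^1=\operatorname{Spec}\mathbb C[z],
$$
a relatively ample line bundle $\cL$, a $\mathbb C^*$-action on $(\cM,\cL)$
covering the standard action on $\mathbb A^1$, and an identification of the
fiber $(\cM_1,\cL_1)$ with $(M,L^r)$ for some $r>0$. Our hypothesis on $L$
will be inherited by $L^r$, so we take $r=1$. Put $N_m:=\dim H^0(M,L^m)$, and
let $w_m$ be the weight of the action on $\det H^0(\cM_0,\cL_0^m)$. For
$m\gg1$,
\begin{equation}\label{F}
\frac{w_m}{mN_m}\;=\;F_0+F_1m^{-1}+O(m^{-2}).
\end{equation}
We call $(\cM,\cL)$ a {\it product} if it is $\mathbb A^1\times(M,L)$, with
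$\mathbb C^*$ acting on the second factor through a possibly nontrivial
one-parameter group. The pair $(M,L)$ is {\it K-stable} (also called
K-polystable) if $F_1\leq0$ for all test configurations and if, for normal
$\cM$, equality holds exactly for the products. We write
$(\tilde\cM,\tilde\cL)$ for the normalization of $(\cM,\cL)$. Our purpose is
to prove the theorem of Mabuchi \cite{M1}, \cite{M2} in the following form:

\medskip\noindent
{\bf Main Theorem.}
{\em If $c_1(L)_{\mathbb R}$ contains a K\"ahler metric of constant scalar
curvature, then $(M,L)$ is K-stable. More precisely, every test
configuration, normal or not, has $F_1\leq0$, and $F_1=0$ if and only if
$(\tilde\cM,\tilde\cL)$ is a product and $\tilde\cM\to\cM$ is an isomorphism
outside a subset of codimension at least two.}

\medskip
The statement in \cite{M1}, \cite{M2} does not mention normalization. As Li
and Xu \cite{LX} observed (see also \cite{S2}), this correction is necessary:
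gluing two points in the central fiber of the trivial configuration gives
$w_m=-1$, and hence $F_1=0$.

The inequality $F_1\leq0$ is proved below as in Donaldson \cite{D2}. The case
of equality was treated by blowing up in Stoppa \cite{S1}, for discrete
automorphism groups, and in Stoppa--Sz\'ekelyhidi \cite{SS}, for
configurations equivariant under a maximal torus; see \cite{CS} for the
difficulty of removing equivariance. The standard proof in general is that of
Berman--Darvas--Lu \cite{BDL}. It rests on the convexity of the K-energy along
weak geodesics \cite{BB}, the regularity of its finite energy minimizers, and
the properness principle of \cite{DR}. We use none of these, nor the weighted
balanced metrics of \cite{M1}.

The closest earlier work is \cite{M1}, \cite{M2}. From there we take the idea
of extracting a holomorphic vector field from the smallness of the second
derivative of the Chow norm, by means of an estimate of Phong and Sturm
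\cite{PS} involving the second fundamental form. We add two observations.
First, by the Gauss equation, the $L^2$-norm of the second fundamental form is
topological, so that an $L^1$-version of the estimate holds uniformly along
the whole one-parameter group. Second, all estimates remain uniform when the
test configuration is moved by automorphisms of $(M,L)$. An argument in the
manner of Kempf \cite{Ke}, Kirwan \cite{Ki} and Ness \cite{N} then compares
the configuration with a product, and the two actions are never required to
commute. For equivariant configurations, a related characterization of
products is due to Hisamoto \cite{H}. The use of filtrations, and their
comparison in a common basis, follow \cite{WN}, \cite{BHJ} and \cite{BJ}.

\section{Hermitian endomorphisms associated to test configurations and to
vector fields}

Choose a Hermitian metric $h$ for $L$ such that
$\omega:=-\sqrt{-1}\,\partial\db\log h$ is a K\"ahler form of constant scalar
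curvature, and put $d\mu:=\omega^n/\int_M\omega^n$. Each summand of the domain
$$
R=\bigoplus_{m\geq0}R_m,\qquad R_m:=H^0(M,L^m),
$$
carries the $L^2$-product given by $h$ and $d\mu$. For an orthonormal basis
$\{s_\alpha\}$ of $R_m$, put $\rho_m:=N_m^{-1}\sum_\alpha|s_\alpha|_h^2$.

\medskip\noindent
{\bf Fact A} (Tian, Catlin, Zelditch \cite{Z}, Lu \cite{L}).
{\em With $S(\omega)$ the trace of the Ricci form and $c>0$ a constant,
$\sum_\alpha|s_\alpha|^2_h=c\,m^n\{1+S(\omega)/2m+O(m^{-2})\}$ in every
$C^k$-norm.}

\medskip\noindent
Since $S(\omega)$ is constant and $\int_M\rho_m\,d\mu=1$, this gives
\begin{equation}\label{rho}
\rho_m=1+O(m^{-2})\qquad\text{in every $C^k$-norm.}
\end{equation}

Let $m\gg1$, and let $A$ be a Hermitian endomorphism of $R_m$. Put
$$
a:=A/m,\qquad \|A\|_m^2:=\tr(a^2)/N_m.
$$
Evaluating sections in a local frame of $L^m$, we get a local holomorphic lift
$Z=(s_\alpha)_\alpha$ of the Kodaira embedding, with values in $R_m^*$. Let
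$a$ act on $R_m^*$ by transposition, so that $aZ=(as_\alpha)_\alpha$. For
$t\geq0$, put $Z_t:=e^{ta/2}Z$ and
$$
\omega_t:=\frac{\sqrt{-1}}{m}\,\partial\db\log|Z_t|^2,\qquad
v_t:=\frac{\langle aZ_t,Z_t\rangle}{|Z_t|^2},\qquad
\xi_t:=\frac{(a-v_t)Z_t}{|Z_t|}.
$$
Let $\nu_t$ be the component of $\xi_t$ orthogonal to the span $T_t$ of $Z_t$
and its first derivatives. Let $W_t$ be the $(1,0)$-gradient of $v_t$ for
$\omega_t$, and put $d\mu_t:=\omega_t^n/\int_M\omega^n$. By \eqref{rho},
$\omega_0=\omega+O(m^{-3})$ in every $C^k$-norm. From the definitions,
\begin{gather}
\frac{\tr A}{mN_m}=\int_Mv_0\,\rho_m\,d\mu,\qquad
\|A\|_m^2=\int_M\frac{|aZ|^2}{|Z|^2}\,\rho_m\,d\mu,\label{trace}\\
\dot v_t=|\xi_t|^2,\qquad
\dot\omega_t=m^{-1}\sqrt{-1}\,\partial\db v_t.\label{dot}
\end{gather}

Fix $t$ and $x\in M$, and take an orthonormal basis $e_0,\dots,e_n$ of
$T_t(x)$ with $e_0$ proportional to $Z_t(x)$. In the frame for which
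$\langle Z_t,e_0\rangle=1$, and in the coordinates
$y_i:=\langle Z_t,e_i\rangle$, we have
\begin{equation}\label{graph}
Z_t=e_0+\textstyle\sum_iy_ie_i+Q(y),\qquad Q\perp T_t(x),\quad Q=O(|y|^2).
\end{equation}
Thus $m\omega_t$ has the potential $\log(1+|y|^2+|Q|^2)$, and the $y_i$ are
normal coordinates for it. The vectors $q_{ij}:=\partial_i\partial_jQ(0)$ are
the components of the second fundamental form $q_t$, and we put
$|q_t|^2:=\sum|q_{ij}|^2$. Differentiating
$v_t-v_t(x)=\langle(a-v_t(x))Z_t,Z_t\rangle/|Z_t|^2$ at $x$, we find
$\partial_iv_t=\langle e_i,\xi_t\rangle$ and
$\partial_i\partial_jv_t=\langle q_{ij},\nu_t\rangle$. Since $\xi_t\perp e_0$,
it follows that
\begin{equation}\label{point}
|\xi_t|^2=m^{-1}|W_t|^2_{\omega_t}+|\nu_t|^2,\qquad
|\db W_t|_{\omega_t}\leq m\,|q_t|\,|\nu_t|.
\end{equation}
Put $f(t):=\int_Mv_t\,d\mu_t$. Then \eqref{dot}, \eqref{point} and an
integration by parts give the well-known formula (cf.\ \cite{PS})
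\begin{equation}\label{fdot}
\dot f(t)=\int_M\bigl(|\xi_t|^2-m^{-1}|W_t|_{\omega_t}^2\bigr)\,d\mu_t
=\int_M|\nu_t|^2\,d\mu_t.
\end{equation}

By a {\it filtration} of $R_m$ we mean a function
$\chi:R_m\to\mathbb R\cup\{\infty\}$, infinite exactly at $0$, such that the
sets $\{\chi\geq\lambda\}$ are subspaces. A basis $\{s_\alpha\}$ is {\it
adapted} to $\chi$ if
$\chi(\sum c_\alpha s_\alpha)=\min_{c_\alpha\neq0}\chi(s_\alpha)$. Any two
filtrations have a common adapted basis (Bruhat decomposition). For $A$ as
above, let $\chi_A(s)$ be the least eigenvalue of $A$ occurring in $s$. By the
Gram--Schmidt process, every filtration is $\chi_A$ for a unique Hermitian
$A$. Its values on any adapted basis are the eigenvalues of $A$, counted with
multiplicity.

\medskip
Now fix a test configuration $(\cM,\cL)$. The action trivializes it over
$z\neq0$, so that $\cR:=\bigoplus_mH^0(\cM,\cL^m)$ is a subalgebra of
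$R[z,z^{-1}]$. From now on, $\chi$ denotes the filtration
$$
\chi(s):=\max\{\lambda\in\mathbb Z\,;\,z^{-\lambda}s\in\cR\},
\qquad 0\neq s\in R_m.
$$
If $\{s_\alpha\}$ is adapted to $\chi$ and $\lambda_\alpha:=\chi(s_\alpha)$,
then the $z^{-\lambda_\alpha}s_\alpha$ form a $\mathbb C[z]$-basis of $\cR_m$
and have weights $\lambda_\alpha$. Hence $w_m=\sum\lambda_\alpha$ for $m\gg1$.
As $\cR$ is a finitely generated algebra,
\begin{equation}\label{chi}
\chi(ss')\geq\chi(s)+\chi(s'),\qquad
|\chi|\leq Cm\ \text{ on }R_m\setminus\{0\}.
\end{equation}

\medskip\noindent
{\bf Fact B} (Mumford; Donaldson \cite{D2}, Section 4 and Proposition 3).
{\em If $m\gg1$ and $\chi_A=\chi$ on $R_m$, then
$\lim_{t\to\infty}f(t)=F_0$.}

\medskip\noindent
To match this with \cite{D2}, take an orthonormal eigenbasis $\{s_\alpha\}$ of
$A$, and embed $\cM$ in $\mathbb A^1\times\mathbb P^{N_m-1}$ by the sections
$x_\alpha=z^{-\lambda_\alpha}s_\alpha$. The image of $Z_t$ is the fiber over
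$e^{-t/2m}$, which converges as a current to the cycle of $\cM_0$. The cited
proposition says that $\sum\lambda_\alpha|x_\alpha|^2/\sum|x_\alpha|^2$ has
mean value $mF_0$ on this cycle.

\medskip
Next, let $K$ be the identity component of the compact group of automorphisms
of $(M,L)$ preserving $h$. It acts unitarily on each $R_m$. Put
$\fp:=\sqrt{-1}\operatorname{Lie}(K)$. The complexification $G=K\exp\fp$ also
acts on $(M,L)$. By Kostant's formula for the lift of a Hamiltonian vector
field, $\fp$ is the space of the derivations
$$
B_us=\nabla_Ws+m\,u\,s,\qquad s\in R_m,
$$
of $R$, where $u$ runs through the smooth real functions whose
$(1,0)$-gradient $W$ for $\omega$ is holomorphic. For $B=B_u$ we have
\begin{equation}\label{chiB}
\chi_B(ss')=\chi_B(s)+\chi_B(s'),\qquad
|\chi_B|\leq m\max|u|\ \text{ on }R_m\setminus\{0\}.
\end{equation}
The equality holds because $B$ is a derivation of a domain. For the bound,
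evaluate $Bs=\beta s$ at a maximum point of $|s|_h$, where $\nabla s=0$.

If we take $A=B$ in the construction above, then $aZ\in T_0$, so that
$\nu_0=0$, while $v_0=u+m^{-1}W(\log\rho_m)$. Hence \eqref{rho}, \eqref{trace}
and \eqref{point} give
\begin{gather}
|(B/m-u)Z|/|Z|=O(m^{-1/2}),\label{BZ}\\
\frac{\tr(B|_{R_m})}{mN_m}=\int_Mu\,d\mu+O(m^{-2}),\qquad
\|B\|_m^2\to\int_Mu^2\,d\mu,\label{trB}
\end{gather}
uniformly for $B$ in bounded subsets of the finite-dimensional space $\fp$.

\section{Proof of Main Theorem}

For $g\in G$, let $A_m(g)$ be the Hermitian endomorphism of $R_m$ with the
filtration $\chi\circ g^{-1}$. Its eigenvalues are the $\lambda_\alpha$.
Replacing $\chi$ by $\chi\circ g^{-1}$ only changes the identification of
$(\cM_1,\cL_1)$ with $(M,L)$, so Fact B applies to $A=A_m(g)$. We have
$|v_0|\leq C$ by \eqref{chi}, and $d\mu_0=\{1+O(m^{-2})\}\rho_m\,d\mu$ by
\eqref{rho}. Thus $f(0)=w_m/(mN_m)+O(m^{-2})$ by \eqref{trace}. Integrating
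\eqref{fdot} and using \eqref{F}, we obtain
\begin{equation}\label{key}
\int_0^\infty\!\!\int_M|\nu_t|^2\,d\mu_t\,dt\;=\;-F_1m^{-1}+O(m^{-2}),
\quad\text{uniformly in $g\in G$.}
\end{equation}
In particular $F_1\leq0$. Applying this to a one-parameter group of
automorphisms and to its inverse, we see that $F_1=0$ for every product.

Let $\tilde\cR\supset\cR$ and $\tilde w_m$ be the ring and the weights of
$(\tilde\cM,\tilde\cL)$. For $m\gg1$, the number
$\tilde w_m-w_m=\dim\tilde\cR_m/\cR_m$ is given by the Hilbert polynomial of
the sheaf $\mathcal O_{\tilde\cM}/\mathcal O_{\cM}$. Since $\dim\cM=n+1$, the
normalization is an isomorphism outside codimension two if and only if
\begin{equation}\label{codim}
\dim\tilde\cR_m/\cR_m=O(m^{n-1}).
\end{equation}
In that case $\cM$ and $\tilde\cM$ have the same $F_1$, which proves the
``if'' part.

\medskip
Assume now that $F_1=0$. In the next section we deduce from \eqref{key} that
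\begin{equation}\label{eps}
\varepsilon_m:=\sup_{g\in G}\,\inf_{B\in\fp}\|A_m(g)-B\|_m\;\to\;0
\qquad\text{as $m\to\infty$.}
\end{equation}
By Lemma 5.1 in the Appendix, there are $B_m\in\fp$ with $\|B_m\|_m\leq C$,
and bases $\{s_\alpha\}$ of $R_m$ adapted to both $\chi$ and $\chi_{B_m}$,
such that
\begin{equation}\label{close}
\textstyle\sum_\alpha\{\chi(s_\alpha)-\chi_{B_m}(s_\alpha)\}^2
\;\leq\;\varepsilon_m^2\,m^2N_m.
\end{equation}
By \eqref{trB}, the $B_m$ are bounded in $\fp$, so a subsequence converges to
some $B=B_u$. By \eqref{close},
$|\tr(B_m|_{R_m})-w_m|\leq\varepsilon_m\,mN_m$, and hence
$\int_Mu\,d\mu=F_0$. Comparing \eqref{trB} with \eqref{F}, and using $F_1=0$
again, we get for all large $m$
\begin{equation}\label{gap}
\tr(B|_{R_m})-w_m=O(m^{n-1}).
\end{equation}

\medskip\noindent
{\em Step 1: $\chi\leq\chi_B$.}
Fix $0\neq s\in R_d$ with $d\geq1$, and fix $0<\delta<1$. For large $m$ in the
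subsequence, write $m=pd+l$ with $p:=\lfloor(1-\delta)m/d\rfloor$. Then
$l/m\to\delta$ and $N_l/N_m\to\delta^n$. Let $E\subset R_m$ be spanned by
those $s_\alpha$ for which $\chi(s_\alpha)\leq\chi_{B_m}(s_\alpha)+\delta m$.
As the basis is adapted to both filtrations, $\chi\leq\chi_{B_m}+\delta m$ on
all of $E$. By \eqref{eps} and \eqref{close},
$$
\operatorname{codim}E\;\leq\;\varepsilon_m^2N_m/\delta^2\;<\;N_l
\;=\;\dim s^pR_l.
$$
So $s^ps'\in E$ for some $0\neq s'\in R_l$. By \eqref{chi} and \eqref{chiB},
$$
p\,\chi(s)-Cl\leq\chi(s^ps')\leq\chi_{B_m}(s^ps')+\delta m
\leq p\,\chi_{B_m}(s)+Cl+\delta m.
$$
Divide by $p$, let $m\to\infty$, and then let $\delta\to0$. This gives
$\chi(s)\leq\varliminf\chi_{B_m}(s)$. The condition $\chi_B(s)\geq\lambda$ is
closed in $(B,\lambda)$, because it means that
$\|e^{-tB}s\|\leq e^{-t\lambda}\|s\|$ for all $t\geq0$. Hence
$\chi(s)\leq\chi_B(s)$.

\medskip\noindent
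{\em Step 2: the eigenvalues of $B$ are integers.}
Let $\lambda_\alpha\leq\beta_\alpha$ be the values of $\chi$ and $\chi_B$ on a
common adapted basis of $R_m$. Since $\lambda_\alpha\in\mathbb Z$, \eqref{gap}
gives
\begin{equation}\label{sum}
\textstyle D_m:=\sum_\alpha\dist(\beta_\alpha,\mathbb Z)
\;\leq\;\sum_\alpha(\beta_\alpha-\lambda_\alpha)=O(m^{n-1}).
\end{equation}
Suppose $Bs=\beta s$ with $0\neq s\in R_d$. The eigenvalues of $B$ on
$sR_m\subset R_{m+d}$ are the $\beta+\beta_\alpha$. Therefore
$N_m\dist(\beta,\mathbb Z)\leq D_m+D_{m+d}$. As $N_m$ grows like $m^n$, we
conclude that $\beta\in\mathbb Z$.

\medskip\noindent
{\em Step 3: the normalization is a product.}
By Step 2, $B$ generates a $\mathbb C^*$-action on $(M,L)$. The ring
$\cR'\subset R[z,z^{-1}]$ of the corresponding product is the image of $R[z]$
under the $\mathbb C[z,z^{-1}]$-algebra automorphism which sends $s$ to
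$z^{-\beta}s$ whenever $Bs=\beta s$. Its filtration is $\chi_B$. By Step 1 and
\eqref{sum},
\begin{equation}\label{RR}
\cR\subset\cR',\qquad\dim\cR'_m/\cR_m=O(m^{n-1}).
\end{equation}
Given $\sigma\in\cR'_d$, consider the homogeneous ideal
$I:=\{\tau\in\cR\,;\,\tau\sigma\in\cR\}$, which contains a power of $z$.
Multiplication by $\sigma$ embeds $\cR_m/I_m$ in $\cR'_{m+d}/\cR_{m+d}$. By
\eqref{RR}, the zero set of $I$ in $\cM=\operatorname{Proj}\cR$ has dimension
at most $n-1$, that is, codimension at least two. Outside this set,
$\sigma=(\tau\sigma)/\tau$ is a regular section of $\cL^d$, so it extends over
the normal variety $\tilde\cM$. Thus $\cR'\subset\tilde\cR$.

Conversely, $\tilde\cR\subset R[z,z^{-1}]$ is integral over $\cR$, and hence
over $\cR'$. Since $R$ is a domain, $R[z]$ is integrally closed in
$R[z,z^{-1}]$, and so is $\cR'$. Therefore $\tilde\cR=\cR'$. This shows that
$(\tilde\cM,\tilde\cL)$ is a product, and \eqref{RR} becomes \eqref{codim}.
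\qed

\medskip\noindent
{\em Remark.} The two variants of the definition in \cite{M2} are covered as
well. First, $\mathbb C^*$ may act on $\mathbb A^1$ with a weight $k>1$. The
base change $z=\zeta^k$ then gives a test configuration in our sense with the
same central fiber and the same $F_1$. If $F_1=0$, its normalization is
$\mathbb A^1\times M$, and the covering group fixes $\{0\}\times M$ pointwise,
since it does so on a dense open subset. The quotient $\tilde\cM$ is thus a
smooth family over $\mathbb A^1$ with all fibers $M$, and it is
holomorphically trivial by the theorems of Fischer--Grauert and Grauert.
Second, one may add to the generator of the action a Hamiltonian vector field
$Y$ tangent to the fibers. Such a $Y$ generates a torus whose weights on the
fibers of $\pi_*\cL^m$ do not depend on $z$. Its contribution to $F_1$ is
therefore a real linear combination of invariants of products, and vanishes.

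\section{$\varepsilon_m\to0$ if $F_1$ vanishes}

Assume that $F_1=0$. Take any sequence of integers $m\to\infty$ and any
$g_m\in G$, and use the notation of Section 2 for $A:=A_m(g_m)$. To prove
\eqref{eps}, it suffices to find $B\in\fp$ such that $\|A-B\|_m\to0$ along a
subsequence. Below, $\|\cdot\|$ is the $L^2$-norm for $\omega$ and $d\mu$.
Constants $C$ are independent of $m$ and $t$. Constants $C_t$ are independent
of $m$, and bounded when $t$ is bounded.

We first record three standard facts. From the potential
$\log(1+|y|^2+|Q|^2)$ in \eqref{graph}, the curvature of $m\omega_t$ at $x$ is
given by the Gauss equation
$$
R_{i\bar jk\bar l}=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}
-\langle q_{ik},q_{jl}\rangle.
$$
Taking traces, we obtain
\begin{equation}\label{gauss}
\Ric(\omega_t)\leq(n+1)\,m\,\omega_t,\qquad
|q_t|^2=n(n+1)-S(\omega_t)/m.
\end{equation}
Next, with norms and Laplacian taken for $\omega_t$, Bochner's formula reads
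\begin{equation}\label{boch}
\begin{split}
\int_M|\partial\db v_t|^2\,d\mu_t&=\int_M(\Delta v_t)^2\,d\mu_t\\
&=\int_M\bigl\{|\db W_t|^2+\Ric(\omega_t)(W_t,\overline{W_t})\bigr\}\,d\mu_t.
\end{split}
\end{equation}
Finally, we have pointwise
\begin{equation}\label{comp}
C_t^{-1}P_0\leq P_t\leq C_tP_0\qquad
\text{for }P_t=\omega_t,\ |\xi_t|,\ |\nu_t|,\ |q_t|.
\end{equation}
Indeed, let $d_t$ be the distance on $R_m^*$ for the norm
$|e^{ta/2}\cdot|$. By \eqref{chi}, $d_t$ is within a factor $e^{Ct}$ of $d_0$.
For local holomorphic vector fields $X$ and $Y$, the quantities
$|X|_{m\omega_t}$, $|\xi_t|$, $|\nu_t|$ and $|q_t(X,Y)|$ are the quotients by
$d_t(Z,0)$ of
$$
d_t(XZ,\mathbb CZ),\qquad d_t(aZ,\mathbb CZ),\qquad d_t(aZ,T_0),\qquad
d_t(XYZ,T_0),
$$
respectively. Only $d_t$ depends on $t$ here, and \eqref{comp} follows.

\medskip\noindent
{\em Step 1: compactness at $t=0$.}
By \eqref{key}, and \eqref{comp} for $0\leq t\leq1$, we have
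$\|\nu_0\|\leq C/m$. Since $\omega_0\to\omega$ smoothly, $|q_0|\leq C$ by
\eqref{gauss}, and so $\|\db W_0\|\leq C$ by \eqref{point}. Now \eqref{boch},
the boundedness of $\Ric(\omega_0)$ and $v_0$, and an integration by parts
give
$$
\|\Delta v_0\|^2\leq C+C\|W_0\|^2,\qquad \|W_0\|^2\leq C\|\Delta v_0\|.
$$
Hence $\|W_0\|\leq C$, and $\|\xi_0\|^2\leq C/m$ by \eqref{point}. By
Rellich's theorem, we may pass to a subsequence along which $v_0$ converges in
$L^2$ to a real function $u$ with square integrable first derivatives. Let $W$
be the $(1,0)$-gradient of $u$ for $\omega$.

\medskip\noindent
{\em Step 2: the limit is the same for every $t$.}
By Step 1, \eqref{comp} and \eqref{point},
\begin{equation}\label{bounds}
\|\xi_t\|^2\leq C_t/m,\qquad\|W_t\|\leq C_t,\qquad\|\db W_t\|\leq C_t.
\end{equation}
Then $\|\partial\db v_t\|^2\leq C_t\,m$ by \eqref{gauss} and \eqref{boch}.
Integrating \eqref{dot} in $t$, we obtain
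\begin{equation}\label{conv}
\|v_t-v_0\|_{L^1}\leq C_t/m,\qquad\|\omega_t-\omega\|^2\leq C_t/m.
\end{equation}
Fix $t$. As $\omega_t$ is uniformly equivalent to $\omega$, the field $W_t$
differs from the $(1,0)$-gradient of $v_t$ for $\omega$ by at most
$C_t|\omega_t-\omega|\,|W_t|$. This tends to zero in $L^1$ by \eqref{bounds}
and \eqref{conv}. Since $v_t\to u$ in $L^1$, it follows that $W_t\to W$, and
hence $\db W_t\to\db W$, as distributions. By \eqref{bounds}, the latter
convergence is also weak in $L^2$. In the same way, the integrals of
$|\db W_t|_\omega\,d\mu$ and $|\db W_t|_{\omega_t}\,d\mu_t$ differ by at most
$C_t\|\omega_t-\omega\|\,\|\db W_t\|$, which tends to zero. By lower
semicontinuity,
\begin{equation}\label{lsc}
J:=\int_M|\db W|_\omega\,d\mu\;\leq\;
\varliminf_{m\to\infty}\int_M|\db W_t|_{\omega_t}\,d\mu_t
\qquad\text{for every $t\geq0$.}
\end{equation}

\medskip\noindent
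{\em Step 3: $W$ is holomorphic.}
The mean scalar curvature depends only on the K\"ahler class. Hence, by
\eqref{gauss},
$$
\int_M|q_t|^2\,d\mu_t=n(n+1)-S(\omega)/m\;\leq\;C,
$$
with a constant {\it independent of $t$}. By \eqref{lsc}, \eqref{point} and
the Cauchy--Schwarz inequality,
$$
J^2\;\leq\;C\varliminf_{m\to\infty}m^2\int_M|\nu_t|^2\,d\mu_t
\qquad\text{for every $t\geq0$.}
$$
By Fatou's lemma and \eqref{key}, the right-hand side is integrable over
$0\leq t<\infty$. The left-hand side is a constant, so $J=0$. Thus $W$ is
holomorphic. In particular $u$ is smooth, and $B:=B_u$ belongs to $\fp$.

\medskip
It remains to compare $A$ with $B$. Pointwise,
$$
\frac{|(a-B/m)Z|}{|Z|}\;\leq\;|\xi_0|+|v_0-u|+\frac{|(B/m-u)Z|}{|Z|}.
$$
All three terms tend to zero in $L^2$, by Step 1 and \eqref{BZ}. Applying
\eqref{trace} to $A-B$, we get $\|A-B\|_m\to0$. This proves \eqref{eps}.
\qed

\section{Appendix}

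Here we prove the lemma used in Section 3. It is a form of the existence of
an optimal one-parameter subgroup (cf.\ \cite{Ke}, \cite{Ki}, \cite{N}), and
concerns a single degree $m$. We take $m$ so large that $\|\cdot\|_m$ is a
norm on $\fp$ (cf.\ \eqref{trB}), and write $N:=N_m$ and $A(g):=A_m(g)$.

\medskip\noindent
{\bf Lemma 5.1.}
{\em There is $B\in\fp$ with $\|B\|_m\leq\|A(1)\|_m$ such that every basis
$\{s_\alpha\}$ of $R_m$ adapted to both $\chi$ and $\chi_B$ satisfies}
$$
\textstyle\sum_\alpha\{\chi(s_\alpha)-\chi_B(s_\alpha)\}^2
\;\leq\;\varepsilon_m^2\,m^2N.
$$

\medskip\noindent
{\em Proof.}
Let $r$ be the infimum over $g\in G$ of the norm of the orthogonal projection
of $A(g)$ to $\fp$. Since $\|A(g)\|_m$ does not depend on $g$,
\begin{equation}\label{r}
r^2=\|A(1)\|_m^2-\varepsilon_m^2.
\end{equation}
If $r=0$, take $B=0$. Suppose $r>0$. Order a basis $\{s_\alpha\}$ adapted to
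$\chi$ so that $\lambda_1\geq\dots\geq\lambda_N$, put $\lambda_{N+1}:=0$, and
define
$$
\Phi(g):=\frac1{m^2N}\sum_{j=1}^N(\lambda_j-\lambda_{j+1})
\log|gs_1\wedge\dots\wedge gs_j|,\qquad g\in G.
$$
Another choice of such a basis changes $\Phi$ by a constant. For $B\in\fp$,
the function $\Phi(e^{tB}g)$ is convex in $t$: each logarithm is convex, the
coefficients with $j<N$ are nonnegative, and the last term is affine. If
$\Pi_j$ is the orthogonal projection onto the span of $gs_1,\dots,gs_j$, then
the $j$-th logarithm has derivative $\tr(\Pi_jB)$ at $t=0$. Since
$\sum_j(\lambda_j-\lambda_{j+1})\Pi_j=A(g)$,
\begin{equation}\label{grad}
\frac{d}{dt}\Big|_{t=0}\Phi(e^{tB}g)=\frac{\tr(A(g)B)}{m^2N}.
\end{equation}

Now $\Phi$ is a function on the symmetric space $K\backslash G=\exp\fp$. Give
this space the complete invariant metric defined by $\|\cdot\|_m$, for which
$e^B$ is at distance $\|B\|_m$ from the origin. By \eqref{grad}, the gradient
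of $\Phi$ has norm at least $r$ everywhere. Start at the origin, and follow
the direction of steepest descent with constant speed $r$ for a time $k$. We
arrive at a point $\exp(-kB^{(k)})$ with $\|B^{(k)}\|_m\leq r$, at which
$\Phi\leq\Phi(1)-kr^2$. By convexity,
$\Phi(\exp(-tB^{(k)}))\leq\Phi(1)-tr^2$ for $0\leq t\leq k$. Hence a limit
point $B$ of the $B^{(k)}$, as $k\to\infty$, satisfies
\begin{equation}\label{ray}
\|B\|_m\leq r,\qquad\Phi(e^{-tB})\leq\Phi(1)-tr^2\quad\text{for all $t\geq0$.}
\end{equation}

Let the basis $\{s_\alpha\}$ be adapted to $\chi_B$ as well, and put
$\beta_\alpha:=\chi_B(s_\alpha)$. By adaptedness, the components of the
$s_\alpha$ in the respective $\beta_\alpha$-eigenspaces of $B$ are linearly
independent. Thus, as $t\to\infty$,
$$
\log|e^{-tB}s_1\wedge\dots\wedge e^{-tB}s_j|
=-t(\beta_1+\dots+\beta_j)+O(1).
$$
Summing by parts, we deduce from \eqref{ray} that
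$\sum_\alpha\lambda_\alpha\beta_\alpha\geq r^2m^2N$. Together with \eqref{r},
this yields
$$
\frac1{m^2N}\sum_\alpha(\lambda_\alpha-\beta_\alpha)^2
\;\leq\;\|A(1)\|_m^2-2r^2+r^2\;=\;\varepsilon_m^2,
$$
which proves the lemma.
\qed

\end{document}
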